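\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newenvironment{numitem}{\refstepcounter{equation}\begin{enumerate}%
\item[(\theequation)]}{\end{enumerate}}
\def\Fscr{{\cal F}}
\def\es{\emptyset}

\begin{document}

\begin{center}
{\large\bf Black-and-white tilings, locks, and disconnected\\
flip graphs of planar hypertriangulations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} \small
For a generic set of $n$ points in the plane, we consider its level-$k$
hypertriangulations, which are the tilings by black and white triangles induced
by projecting the hyper-simplex $\Delta_n^k$. They are known to be connected by
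flips when the points are in convex position, and when $k\le 2$. The general
case was left open by Edelsbrunner, Garber, Ghafari, Heiss and Saghafian. We
settle it in the negative, by exhibiting a level-5 hypertriangulation of twelve
points with six triangles that no series of flips can remove. Using an
expansion operation, we then obtain examples for all $n\ge 13$ and
$5\le k\le n-5$, and examples with $2^{\Omega(n^2)}$ flip components. We also
show that the generalized Baues conjecture fails for a generic projection of a
hyper-simplex to the plane.
\end{quote}

\parskip=3pt

\section{Introduction} \label{sec:intr}

Let $P$ be a set of $n\ge 3$ points in the plane which is {\em generic}, i.e.,
has no three collinear points, and let $1\le k\le n-1$. We draw a subset
$X\subseteq P$ as the point $\overline X:=\sum_{u\in X}u$, and denote by
$Q_k(P)$ the convex hull of the points $\overline X$ with $|X|=k$. This polygon
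is a linear image of the hyper-simplex $\Delta_n^k$, the convex hull of the 0,1
vectors of length $n$ having $k$ ones.
\medskip

\noindent {\bf Definition.} A {\em level-$k$ hypertriangulation} of $P$, or
briefly a $k$-{\em tiling}, is a triangulation of $Q_k(P)$ whose vertices are
$k$-subsets of $P$, drawn as above, and in which the ends of each edge have
$k-1$ common elements~\cite{OS,EGGHS}.
\medskip

A set of four points has exactly two tilings at each of the levels $1,2,3$. A
{\em flip} replaces a copy of one of them, occurring inside a $k$-tiling, by a
copy of the other (see Section~\ref{sec:defin} for details). The $k$-tilings of
$P$ and the flips between them form the {\em flip graph} $\Fscr_k(P)$. This
paper is concerned with the question whether $\Fscr_k(P)$ is always connected.

For $k=1$ we deal with the usual triangulations of a planar point set, and
connectivity goes back to Lawson~\cite{Law}. For $P$ in convex position and any
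$k$, the tilings are dual to reduced trivalent plabic graphs, and their vertex
sets are the largest weakly separated collections of $k$-sets~\cite{OPS,Gal}.
Here connectivity follows from Postnikov's theorem on moves~\cite{Po}; for the
collections themselves, see also Danilov, Karzanov and
Koshevoy~\cite[Appendix]{DKK}. For an arbitrary generic $P$, the strongest
result known to us is due to Edelsbrunner, Garber, Ghafari, Heiss and
Saghafian~\cite{EGGHS}. They proved that $\Fscr_2(P)$ is connected, leaving the
higher levels open.

(The question belongs to the circle of the {\em generalized Baues problem}
of~\cite{BS,BKS}. In our case this problem asks whether the poset of proper
subdivisions of $Q_k(P)$ induced by $\Delta_n^k$, called the {\em Baues poset},
has the homotopy type of an $(n-4)$-sphere. Olarte and Santos~\cite{OS} proved
that it does when $P$ is in convex position. A counterexample with a planar
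image, for a specially built polytope, was given by Rambau and
Ziegler~\cite{RZ}. Disconnected flip graphs are also known for triangulations
in dimension five~\cite{Sa} and for zonotopal tilings in dimension
three~\cite{Liu}.)

Our first goal is to show that the answer is negative. The second one is to
show that the failure is not confined to a few values of $n$ and $k$, nor to a
few components.

\medskip \noindent {\bf Theorem A} (main)
{\em

{\rm (i)} If $\min\{k,n-k\}\ge 5$ and $\max\{k,n-k\}\ge 7$, then there is a
generic set $P$ of $n$ points for which $\Fscr_k(P)$ is disconnected. In
particular, this is so for $n=12$, $k=5$, and whenever $n\ge 13$ and
$5\le k\le n-5$.

{\rm (ii)} For each $m\ge 1$, there is a generic set $P$ of $15m+12$ points for
which $\Fscr_{5m}(P)$ has at least $2^{m(m+1)/2}$ components.

{\rm (iii)} There are a generic set $P$ with $5\le |P|\le 12$ and a level $k$
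for which the Baues poset is disconnected, and therefore is not homotopy
equivalent to a sphere of dimension $|P|-4$.}
\medskip

We do not decide whether $\Fscr_3(P)$ and $\Fscr_4(P)$ are always connected.

Our approach has parallels with the treatment of generalized tilings
in~\cite[Sections~3 and~8]{DKK}. There a collection of black and white tiles is
recognized by local conditions, its flips are controlled by following the edge
ray that rotates around a vertex, and the ground set is enlarged by gluing in a
strip of new tiles. In~\cite{DKK} these tools serve to prove that flips exist.
Outside convex position the rotating ray can be used to forbid flips instead,
and this leads to a cycle of six tiles, each protected by its two neighbors.
The general plan of finding a substructure preserved by all flips comes
from~\cite{Sa,Liu}, and the twisted concentric triangles in our point set are a
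classical source of examples (see~\cite{DRS}).

Section~\ref{sec:defin} introduces the protected cycles, called {\em locks},
and states two results: a lock survives every flip (Theorem~\ref{tm:lock}), and
some tiling contains a lock (Theorem~\ref{tm:exist}). After collecting simple
facts on tilings in Section~\ref{sec:elem}, we prove these theorems in
Sections~\ref{sec:lock} and~\ref{sec:twelve}, respectively. All numerical data
involved can be checked by hand. Section~\ref{sec:exp} describes the expansion
operation and derives part~(i) of Theorem~A. Parts~(ii) and~(iii) are proved in
Section~\ref{sec:gen}.

\section{Tilings and locks} \label{sec:defin}

We abbreviate $X\cup\{u,\ldots,v\}$ to $Xu\ldots v$ and $X\setminus\{u\}$ to
$X-u$. For points $u,v,w$, put $[u,v,w]:=\det(v-u,w-u)$. This number is
positive exactly when $w$ lies strictly on the left of the line $uv$, directed
from $u$ to $v$.

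\subsection{Tiles and flips}

A triangle whose vertices are $k$-sets, pairwise sharing $k-1$ elements, is
called a {\em tile}. It is one of the following:
\begin{itemize}
\item a {\em white} tile $W(K;u,v,w)$, with vertices $Ku,Kv,Kw$, where
$|K|=k-1$ and $u,v,w\notin K$;
\item a {\em black} tile $B(L;u,v,w)$, with vertices $L-u,L-v,L-w$, where
$|L|=k+1$ and $u,v,w\in L$.
\end{itemize}
We call $u,v,w$ the {\em labels} of the tile; each vertex corresponds to one
label. A white tile is a translate of the triangle $uvw$, and a black tile is a
translate of this triangle rotated by $\pi$. So in both cases the vertices are
listed counterclockwise when $[u,v,w]>0$. A $k$-tiling is a set of tiles
covering $Q_k(P)$ in which any two intersecting tiles meet in a common vertex
or a common edge. Here common vertices must coincide as subsets of $P$.

If $T$ is a set of tiles for a point set $D$ and $R\cap D=\es$, then $R+T$
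denotes the set of tiles obtained by adding $R$ to every vertex. A {\em flip}
replaces a part $R+T_1$ of a $k$-tiling by $R+T_2$, where $T_1,T_2$ are the two
$l$-tilings of a 4-element set $D\subseteq P-R$ and $l=k-|R|\in\{1,2,3\}$.
Following~\cite{EGGHS}, we distinguish four types. Let $D=\{u,v,w,z\}$.
\begin{itemize}
\item[I.] $l\in\{1,3\}$, and $D$ is in convex position. Then $T_1,T_2$ have two
tiles each, and correspond to the two triangulations of the quadrilateral.
\item[II.] $l\in\{1,3\}$, and $z$ is inside the triangle $uvw$. Then one tiling
is a single tile with labels $u,v,w$, and the other consists of three tiles
surrounding the vertex corresponding to $z$.
\item[III.] $l=2$, and $u,v,w,z$ form a convex quadrilateral in this order.
Then one tiling consists of four tiles surrounding the vertex $\{u,w\}$, and
the other of four tiles surrounding $\{v,z\}$.
\item[IV.] $l=2$, and $z$ is inside the triangle $uvw$. Then each tiling
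consists of a tile with labels $u,v,w$ and the three tiles of the opposite
color having the label $z$.
\end{itemize}
In types I and II all tiles are white if $l=1$, and black if $l=3$.

\subsection{Locks}

A lock will be made of very thin tiles, and it is convenient to describe them
in the limit. By a {\em pattern} we mean any finite set $P^\circ$ in the plane,
collinear triples being allowed. A generic set $P$, given with a bijection to
$P^\circ$, is a {\em perturbation} of $P^\circ$ if
\begin{numitem} \label{eq:pert}
each determinant $\det(v-u,v'-u')$ that is nonzero for points of $P^\circ$ has
the same sign for the corresponding points of $P$.
\end{numitem}
Any sufficiently small generic displacement of $P^\circ$ has this property. We
denote corresponding points by the same letter, and say ``in the pattern'' when
their positions in $P^\circ$ are meant.

Let $P$ be a perturbation of $P^\circ$. A tile with ordered labels $(o,p,q)$ is
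called {\em flat} if $[o,p,q]>0$ in $P$, whereas in the pattern $p$ lies
strictly between $o$ and $q$ and the line $oq$ contains no fourth point. The
vertex corresponding to $q$ is the {\em tail} of this tile, and the vertex
corresponding to $p$ is its {\em head}. The edge not containing the head is
called {\em long}.
\medskip

\noindent {\bf Definition.} A {\em lock} is a cyclic sequence of flat tiles,
alternately black and white, in which every tile $\tau$, with labels $(o,p,q)$
and tail $X$, and its predecessor $\sigma$, with labels $(o',p',q')$, satisfy
the following three axioms.
\begin{itemize}
\item[(L1)] The head of $\sigma$ is $X$, and $\sigma,\tau$ have no common
label.
\item[(L2)] In the pattern, $\det(o'-p',q-o)>0$, the point $p'$ is strictly on
the right of the line $oq$, and $p$ is strictly on the left of the line $p'o'$.
\item[(L3)] Any point of the pattern lying strictly on the left of $oq$ and
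weakly on the right of $p'o'$ is not in $X$ if $\tau$ is black, and is in $X$
if $\tau$ is white.
\end{itemize}

Theorem~A rests on the next two statements.

\begin{theorem} \label{tm:lock}
If a tiling contains a lock, then no flip in this tiling removes a tile of the
lock. Hence the $k$-tilings containing a given lock form a union of components
of $\Fscr_k(P)$.
\end{theorem}

\begin{theorem} \label{tm:exist}
There is a generic set of twelve points having a 5-tiling that contains a lock.
\end{theorem}

\section{Elementary properties of tilings} \label{sec:elem}

{\bf 1.} The {\em complementation} $X\mapsto P-X$ acts on the points
$\overline X$ as a rotation by $\pi$. It exchanges white and black tiles, and
preserves the labels and their correspondence with vertices. Therefore,
\begin{numitem} \label{eq:dual}
complementation gives an isomorphism of $\Fscr_k(P)$ to $\Fscr_{n-k}(P)$ and
takes locks to locks.
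\end{numitem}

{\bf 2.} A linear function is maximized over the points $\overline X$, $|X|=k$,
by choosing $k$ elements of $P$ with the largest values. As $P$ is generic, it
follows that each edge of $Q_k(P)$ contains exactly two $k$-sets, namely, its
ends. So it is an edge of every $k$-tiling. Moreover,
\begin{numitem} \label{eq:bd}
the segment from $Ku$ to $Kv$ is a counterclockwise directed edge of $Q_k(P)$
if and only if $K$ is the set of points of $P$ lying strictly on the right of
$uv$.
\end{numitem}

{\bf 3.} Tilings can be recognized by the following standard local test.
Regard each tile as a counterclockwise cycle of three directed edges, an edge
being an ordered pair of $k$-sets. The {\em boundary} of a set of tiles is what
remains of all their edges when opposite edges are cancelled in pairs.

\begin{lemma} \label{lm:local}
A set $T$ of tiles is a $k$-tiling of $P$ if and only if its boundary is the
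counterclockwise boundary cycle of $Q_k(P)$.
\end{lemma}
\begin{proof}
Necessity is clear. For sufficiency, take a point lying on no edge. The number
of tiles containing it is the winding number of the boundary of $T$ around it.
Hence the tiles cover $Q:=Q_k(P)$ and do not overlap.

An edge not in the boundary of $Q$ is shared by two tiles lying on its opposite
sides. So, for any edge $e$ of a tile, the tiles having the edge $e$ cover a
neighborhood in $Q$ of each inner point of $e$. Next, let $X$ be a vertex of a
tile. As we pass from tile to tile across the edges at $X$, the edge ray
rotates monotonically. It either makes a full turn or, when followed in both
directions, sweeps the angle between the two boundary edges at $X$. So the
tiles having the vertex $X$ cover a neighborhood of $\overline X$ in $Q$. Since
tiles do not overlap, any tile containing an inner point of $e$ has the edge
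$e$, and any tile containing $\overline X$ has the vertex $X$. Thus, $T$ is a
tiling.
\end{proof}

{\bf 4.} An edge at a vertex $X$ leads to a set $(X-u)v$, where $u\in X$ and
$v\notin X$. When $X$ is fixed, we denote this edge by $(u,v)$; its direction
is $v-u$. By the definition of tiles,
\begin{numitem} \label{eq:pivot}
the two edges at $X$ of a white tile have the form $(u,v),(u,v')$, and those of
a black tile have the form $(u,v),(u',v)$.
\end{numitem}
In other words, while the edge ray rotates around $X$ through a tile, the line
$uv$ rotates by the same angle around one of the points $u,v$.

\section{From locks to flip invariants} \label{sec:lock}

Here we prove Theorem~\ref{tm:lock}. Let $T$ be a tiling containing a lock, and
let $\tau$ be a tile of the lock. By~\eqref{eq:dual}, we may assume that $\tau$
is black, say, $\tau=B(L;o,p,q)$. Its tail is $X=L-q$ and its head is $Y=L-p$.
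Let $\sigma$, with labels $(o',p',q')$, be the predecessor of $\tau$, and let
$\sigma^+$ be the successor of $\tau$.

The angle of $\tau$ at $X$ goes counterclockwise from the long edge $(o,q)$ to
the edge $(p,q)$, because $[o,p,q]>0$. Similarly, the angle of the white tile
$\sigma$ at $X$ goes counterclockwise from $(p',q')$ to $(p',o')$. By~(L2), the
counterclockwise angle from $(p',o')$ to $(o,q)$ is less than $\pi$. Since
$Q_k(P)$ is convex, this angle is filled by tiles of $T$ with the vertex $X$.
Let
$$
 e_0=(p',o'),\;e_1,\;\ldots,\;e_t=(o,q)
$$
be the edges at $X$ in this angle, in the counterclockwise order.

\begin{lemma} \label{lm:rot}
None of $e_0,\ldots,e_t$ has the form $(z,q)$ or $(p,z)$ with
$z\notin\{o,p,q\}$.
\end{lemma}
\begin{proof}
Suppose that $e_j$ has such a form. Write $e_i=(u_i,v_i)$ and $d_i:=v_i-u_i$.
In $P$ we have $\det(d_i,d_{i'})>0$ for $i<i'$. By~\eqref{eq:pert}, these
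determinants are nonnegative in the pattern. The rest of the proof takes place
in the pattern.

By~(L2), there are positively oriented affine coordinates $(\alpha,\beta)$
whose directed $\alpha$-axis is the line $p'o'$ and whose directed $\beta$-axis
is the line $oq$, and in these coordinates
\begin{equation} \label{eq:coord}
 \alpha(p')>0,\qquad 0<\beta(p)<\beta(q).
\end{equation}
Axiom~(L3) says that no element of $X$ satisfies both $\alpha<0$ and
$\beta\le 0$.

The vectors $d_0$ and $d_t$ point along the two axes. Hence all $d_i$ have
nonnegative coordinates, and their slopes are nondecreasing. As $\tau$ is flat,
exactly one of $u_j,v_j$ lies on the $\beta$-axis; so the slope of $d_j$ is
finite. Therefore, for $i=0,\ldots,j$, the line $u_iv_i$ has an equation
$$
 \beta=\gamma_i\alpha+\delta_i,\qquad\mbox{where}\quad
 0=\gamma_0\le\gamma_1\le\cdots\le\gamma_j.
$$
We claim that
\begin{equation} \label{eq:inv}
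 \alpha(u_i)\ge 0\quad\mbox{and}\quad \delta_i\le 0\qquad
 \mbox{for } i=0,\ldots,j.
\end{equation}
This holds for $i=0$, since $u_0=p'$ and $\delta_0=0$. Let it hold for some
$i<j$. By~\eqref{eq:pivot}, the lines with numbers $i$ and $i+1$ have a common
point $w\in\{u_i,v_i\}$, and $\alpha(w)\ge\alpha(u_i)\ge 0$. Then
$$
 \delta_{i+1}=\delta_i-(\gamma_{i+1}-\gamma_i)\,\alpha(w)\le 0.
$$
If we had $\alpha(u_{i+1})<0$, then
$\beta(u_{i+1})=\gamma_{i+1}\alpha(u_{i+1})+\delta_{i+1}\le 0$. This
contradicts~(L3), because $u_{i+1}\in X$. So~\eqref{eq:inv} is valid.

On the other hand, the line $u_jv_j$ meets the $\beta$-axis at $p$ or $q$,
whence $\delta_j>0$, by~\eqref{eq:coord}. This contradicts~\eqref{eq:inv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:lock}]
Suppose that some flip, with sets $R$ and $D=\{o,p,q,z\}$, removes $\tau$. All
tiles removed by it have their labels in $D$. So, by~(L1),
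\begin{numitem} \label{eq:stay}
neither $\sigma$ nor $\sigma^+$ is removed.
\end{numitem}
In the pattern, $z$ is off the line containing $o,p,q$. Hence the numbers
$[o,p,z]$, $[p,q,z]$, $[o,q,z]$ have the same sign in $P$. Also $[o,p,q]>0$. If
the common sign is positive, then $o,p,q,z$ form a convex quadrilateral in this
order, and the flip has type I or III. If it is negative, then $p$ is inside
the triangle $oqz$, and the flip has type II or IV. We group the types
differently.
\smallskip

{\em Case 1}: The flip has type II or III. In type II, the inner point $p$ is a
label of $\tau$, so the flip removes three tiles surrounding $L-p=Y$. In type
III, the flip removes four tiles surrounding $Roq$ or $Rpz$, and only the
former, which equals $Y$, is a vertex of $\tau$. In both situations all tiles
at $Y$ are removed. But $Y$ is the tail of $\sigma^+$, contrary
to~\eqref{eq:stay}.
\smallskip

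{\em Case 2}: The flip has type I or IV. In type I, the second removed tile is
$B(L;o,q,z)$. Its edges at $X$ are $(o,q)$ and $(z,q)$. In type IV, we have
$X=Rop$. Since $\tau$ is black and has the label $p$, the removed tiles include
$W(Rp;o,q,z)$ and $B(Ropz;o,p,z)$. The edges at $X$ are $(o,q),(o,z)$ for the
former tile, and $(o,z),(p,z)$ for the latter.

So in both situations, rotating clockwise around $X$ from the long edge $e_t$,
we reach $(z,q)$ or $(p,z)$ after crossing removed tiles only. The tile that
follows $e_0$ in this rotation is $\sigma$, which is not removed. Hence the
edge reached is one of $e_0,\ldots,e_{t-1}$, contrary to Lemma~\ref{lm:rot}.
\end{proof}

\section{A locked tiling on twelve points} \label{sec:twelve}

The proof of Theorem~\ref{tm:exist} has three steps: we define the points,
verify the axioms for a cycle of six tiles, and list a tiling containing this
cycle.

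\subsection{The points}

Consider the affine map $\rho(x,y):=(3-x-y,\,x)$. It preserves orientation, has
order three and fixes the point $(1,1)$. The pattern $P^\circ$ consists of the
points
$$
 a_0=(0,0),\qquad b_0=(-1,-3),\qquad r_0=(-2,0),\qquad s_0=(1,-13)
$$
and their images $a_j,b_j,r_j,s_j$ under $\rho^j$, the indices being taken
modulo 3. The picture shows these points, with the six collinear triples that
will label flat tiles.

\begin{center}
\begin{tikzpicture}[scale=0.3,font=\small]
\draw[very thick] (-2,0)--(3,0) (5,-2)--(0,3) (0,5)--(0,0);
\draw (-1,-3)--(15,1) (7,-1)--(-13,15) (-3,7)--(1,-13);
\foreach \x/\y in {0/0,3/0,0/3,-1/-3,7/-1,-3/7,-2/0,5/-2,0/5,1/-13,15/1,-13/15}
  \fill (\x,\y) circle (0.22);
\node at (0.2,-0.9) {$a_0$}; \node at (3.9,0.4) {$a_1$};
\node at (-0.9,2.8) {$a_2$};
\node at (-0.1,-3.8) {$b_0$}; \node at (7.6,-1.9) {$b_1$};
\node at (-2.3,7.8) {$b_2$};
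\node at (-3.1,0) {$r_0$}; \node at (5.2,-3) {$r_1$};
\node at (0.9,5.5) {$r_2$};
\node at (2.1,-13) {$s_0$}; \node at (15,2) {$s_1$};
\node at (-14.1,15) {$s_2$};
\end{tikzpicture}
\end{center}

Table~\ref{tb:points} gives the coordinates and the values of several affine
functions needed below. In particular, we put $g:=5x+y+8$ and $h:=4y-x+11$.

\begin{table}[ht]
\centering\footnotesize\setlength{\arraycolsep}{4pt}
$\begin{array}{c|rrrr|rrrr|rrrr}
 & a_0&b_0&r_0&s_0& a_1&b_1&r_1&s_1& a_2&b_2&r_2&s_2\\ \hline
x       & 0&-1&-2&1&      3&7&5&15&           0&-3&0&-13\\
y       & 0&-3&0&-13&     0&-1&-2&1&          3&7&5&15\\ \hline
g       & 8&0&-2&0&       23&42&31&84&        11&0&13&-42\\
h       & 11&0&13&-42&    8&0&-2&0&           23&42&31&84\\ \hline
x+7y    & 0&-22&-2&-90&   3&0&-9&22&          21&46&35&92\\
12y-x+3 & 3&-32&5&-154&   0&-16&-26&0&        39&90&63&196\\
4y-3x+9 & 9&0&15&-46&     0&-16&-14&-32&      21&46&29&108\\
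5-18x-y & 5&26&41&0&      -49&-120&-83&-266&  2&52&0&224
\end{array}$
\caption{The pattern $P^\circ$.} \label{tb:points}
\end{table}

We call a perturbation of $P^\circ$, or of any pattern containing $P^\circ$,
{\em admissible} if
\begin{equation} \label{eq:adm}
 [r_j,a_j,a_{j+1}]>0\quad\mbox{and}\quad [s_{j+1},b_{j+1},b_j]>0
 \qquad\mbox{for } j=0,1,2.
\end{equation}
Such a perturbation exists: move each $r_j$ and $s_j$ slightly to the required
side of its line, and then make a much smaller generic displacement of all
points. Let $P$ be any admissible perturbation of $P^\circ$.

A subset of $P$ is written as $(U|V|Z)$, where $U,V,Z$ list the letters
occurring in it with the indices $0,1,2$, respectively. For example,
$(abs|ar|\es)=\{a_0,b_0,s_0,a_1,r_1\}$. A prime denotes the {\em shift} that
increases all indices by one, so $(U|V|Z)'=(Z|U|V)$. We will use seventeen
5-sets and their shifts:
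$$
\begin{array}{lll}
X_1=(abr|r|r), & X_7=(abs|r|r), & X_{13}=(brs|br|\es),\\
X_2=(br|ar|r), & X_8=(abs|ar|\es), & X_{14}=(abs|br|\es),\\
X_3=(ar|ar|r), & X_9=(ab|ars|\es), & X_{15}=(bs|abr|\es),\\
X_4=(ab|ar|r), & X_{10}=(bs|ars|\es),\quad & X_{16}=(bs|brs|\es),\\
X_5=(b|ars|r), & X_{11}=(b|abrs|\es), & X_{17}=(s|abrs|\es).\\
X_6=(r|ars|r),\quad & X_{12}=(abrs|r|\es), &
\end{array}
$$

\subsection{The lock} \label{ssec:thelock}

Define
$$
 \tau:=B\bigl((abr|ar|r);\,r_0,a_0,a_1\bigr),\qquad
 \sigma:=W\bigl((r|ar|r);\,s_1,b_1,b_0\bigr).
$$
Both tiles are flat, by~\eqref{eq:adm} and the rows $x,y,h$ of
Table~\ref{tb:points}. The tile $\tau$ has tail $X_1$ and head $X_2$, and
$\sigma$ has tail $X_2$ and head $X'_1$.

\begin{lemma} \label{lm:islock}
The cyclic sequence $\Lambda:=(\tau,\sigma,\tau',\sigma',\tau'',\sigma'')$ is a
lock.
\end{lemma}
\begin{proof}
Axiom~(L1) is immediate, as the black tiles have labels with letters $a,r$ and
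the white tiles have labels with letters $b,s$. Since $\rho$ preserves the
pattern and the orientation, it is enough to check (L2) and~(L3) for $\tau$ and
for $\sigma$.

The predecessor of $\tau$ has labels $(s_0,b_0,b_2)$. The two lines involved
are $r_0a_1$ and $b_0s_0$; their left sides are given by $y>0$ and $g>0$,
respectively. We have $\det(s_0-b_0,a_1-r_0)=50$, $y(b_0)<0$ and $g(a_0)>0$,
which gives~(L2). The only points with $y>0$ and $g\le 0$ are $b_2$ and $s_2$.
They are not in $X_1$, which gives~(L3).

The predecessor of $\sigma$ is $\tau$. The two lines are $s_1b_0$ and $a_0r_0$;
their left sides are given by $h<0$ and $y<0$, respectively. We have
$\det(r_0-a_0,b_0-s_1)=8$, $h(a_0)>0$ and $y(b_1)<0$, which gives~(L2). No
point satisfies $h<0$ and $y\ge 0$, which gives~(L3).
\end{proof}

\subsection{The tiling}

Let $T^\ast$ consist of the 27 tiles in Table~\ref{tb:tiles}, their first and
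second shifts, and the central tile $B((ar|ar|ar);a_0,a_1,a_2)$, whose vertices
are $X'_3,X''_3,X_3$. This makes 82 tiles. In the table, $X_i$ is abbreviated
to $i$, the vertices are listed in the order of the labels $u,v,w$, and
``det'' is the value of $[u,v,w]$ in the pattern. The first row contains $\tau$
and $\sigma$; so $T^\ast$ contains $\Lambda$.

\begin{table}[ht]
\centering\footnotesize\setlength{\arraycolsep}{5pt}
$\begin{array}{lllr||lllr}
\multicolumn{4}{c||}{\mbox{black tiles}}&\multicolumn{4}{c}{\mbox{white tiles}}\\
L&\mbox{labels}&\mbox{vertices}&\det&K&\mbox{labels}&\mbox{vertices}&\det\\ \hline
(abr|ar|r)    & r_0,a_0,a_1 & 4,2,1    & 0   & (r|ar|r)       & s_1,b_1,b_0 & 6,1',2    & 0\\
(abr|ar|r)    & a_0,b_0,a_1 & 2,3,1    & 9   & (r|ar|r)       & a_0,b_0,b_1 & 3,2,1'    & 22\\
(br|ars|r)    & r_0,b_0,s_1 & 5,6,2    & 52  & (r|ar|r)       & a_0,b_1,a_2 & 3,1',3'   & 21\\
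(r|abrs|r)    & r_1,s_1,b_1 & 7',1',6  & 4   & (b|ar|r)       & r_0,a_0,s_1 & 2,4,5     & 2\\
(r|abrs|r)    & r_0,r_1,b_1 & 12',7',6 & 11  & (ab|r|r)       & r_0,s_0,a_1 & 1,7,4     & 65\\
(abs|ar|r)    & s_0,a_1,r_2 & 4,7,8    & 49  & (abs|r|\es)    & r_0,b_1,a_1 & 12,14,8   & 5\\
(ab|ars|r)    & a_0,s_1,r_2 & 5,4,9    & 75  & (abs|r|\es)    & r_0,a_1,r_2 & 12,8,7    & 25\\
(b|abrs|r)    & b_0,b_1,r_2 & 12',5,11 & 62  & (ab|ar|\es)    & s_0,s_1,r_2 & 8,9,4     & 266\\
(abrs|br|\es) & r_0,b_1,a_0 & 14,12,13 & 2   & (b|ars|\es)    & a_0,s_0,b_1 & 9,10,11   & 90\\
(abs|abr|\es) & a_0,b_1,a_1 & 15,8,14  & 3   & (b|ars|\es)    & a_0,b_1,r_2 & 9,11,5    & 35\\
(abs|ars|\es) & a_0,s_0,s_1 & 10,9,8   & 196 & (\es|ars|r)    & r_0,b_0,b_1 & 6,5,12'   & 26\\
(bs|abrs|\es) & b_0,s_0,b_1 & 17,11,10 & 84  & (\es|abrs|\es) & b_0,s_0,r_2 & 11,17,12' & 26\\
(bs|abrs|\es) & b_0,b_1,a_1 & 17,10,16 & 16  & (bs|ar|\es)    & a_0,b_1,s_1 & 8,15,10   & 22\\
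(bs|abrs|\es) & a_1,b_1,s_1 & 16,10,15 & 16  & & & &
\end{array}$
\caption{The non-central tiles of $T^\ast$, up to shifts.} \label{tb:tiles}
\end{table}

\begin{lemma} \label{lm:istiling}
$T^\ast$ is a 5-tiling of $P$.
\end{lemma}
\begin{proof}
All determinants in Table~\ref{tb:tiles} are positive, except in the first row,
where they become positive in $P$ by~\eqref{eq:adm}. The same holds for the
shifted tiles, and $[a_0,a_1,a_2]=9$ in the pattern. Hence the vertices of
every tile are listed counterclockwise.

Now we read off the 81 directed edges of the tiles in the table. Of these, 68
cancel in pairs within the table. The edges $3\to 1$, $1\to 7$, $7\to 12$
cancel, after a shift, with $1'\to 3'$, $7'\to 1'$, $12'\to 7'$, respectively.
The edge $3'\to 3$ cancels with an edge of the central tile. The remaining six
edges form the path
$$
 X_{12}\to X_{13}\to X_{14}\to X_{15}\to X_{16}\to X_{17}\to X'_{12}.
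$$
So the boundary of $T^\ast$ is the simple cycle formed by this path and its two
shifts. Write each edge of the path as $Ku\to Kv$. Then we have the following
data, where the last column refers to the pattern:
$$
\begin{array}{l|l|l|l}
\mbox{edge} & u,v & K & \mbox{right side of } uv\\ \hline
12\to 13  & a_0,b_1 & b_0,r_0,s_0,r_1 & x+7y<0\\
13\to 14  & r_0,a_0 & b_0,s_0,b_1,r_1 & y<0\\
14\to 15  & a_0,a_1 & b_0,s_0,b_1,r_1 & y<0\\
15\to 16  & a_1,s_1 & b_0,s_0,b_1,r_1 & 12y-x+3<0\\
16\to 17  & b_0,a_1 & s_0,b_1,r_1,s_1 & 4y-3x+9<0\\
17\to 12' & s_0,r_2 & a_1,b_1,r_1,s_1 & 5-18x-y<0
\end{array}
$$
By Table~\ref{tb:points}, in each row $K$ is exactly the set of points of the
pattern strictly on the right of $uv$. The line $uv$ contains a third point
only in the second and third rows. This point is $a_1$ or $r_0$, and in $P$ it
lies on the left, by~\eqref{eq:adm}. The same applies to the shifted edges.
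Therefore, by~\eqref{eq:bd}, all edges of our cycle are counterclockwise edges
of $Q_5(P)$. So the cycle is the whole boundary of this polygon, and
Lemma~\ref{lm:local} applies.
\end{proof}

Lemmas~\ref{lm:islock} and~\ref{lm:istiling} give Theorem~\ref{tm:exist}.
\medskip

\noindent {\bf Remark 1} ~Areas provide a check on the data. The determinants
in Table~\ref{tb:tiles} sum to 1184, so in the pattern the doubled total area
of the tiles is $3\cdot 1184+9=3561$. The sets $X_{12},\ldots,X_{17},X'_{12}$
are drawn at $(3,-18)$, $(10,-19)$, $(12,-19)$, $(15,-19)$, $(27,-18)$,
$(31,-15)$, $(30,3)$. Together with the center $(5,5)$, they bound one third of
the polygon, of doubled area $1187=3561/3$.

\section{$z$-expansion} \label{sec:exp}

In this section we enlarge the point set while keeping a given tiling. As in
the $n$-expansion of~\cite{DKK}, one glues in white and black tiles that all
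carry the new label. The justification uses the lifting construction
of~\cite{BS}.

Let $T$ be a $k$-tiling of a set $D$, and let $z\notin D$ be such that $Dz$ is
generic. For a pair $\{u,v\}\subset D$, let $K=K_{uv}$ be the set of points of
$D$ lying strictly on the same side of the line $uv$ as $z$. Add to $T$ the
tile $W(K;u,v,z)$ whenever $|K|=k-1$, and the tile $B(Kuvz;u,v,z)$ whenever
$|K|=k-2$. We call the result the $z$-{\em expansion} of $T$.

\begin{lemma} \label{lm:exp}
The $z$-expansion of $T$ is a $k$-tiling of $Dz$.
\end{lemma}
\begin{proof}
Assign the height $\eta(z):=1$ to $z$, and the height $\eta(u):=0$ to each
$u\in D$. Lift each $k$-subset $X$ of $Dz$ to the point
$(\overline X,\sum_{u\in X}\eta(u))$ in three-dimensional space. The lower
faces of the convex hull of these points project to a subdivision of $Q_k(Dz)$.

A lower face is spanned by the sets $X$ minimizing
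$\sum_{u\in X}(\eta(u)-f(u))$, for some affine function $f$ on the plane. After
adding a suitable constant to $f$, these are the $k$-sets containing all points
with $\eta<f$ and no point with $\eta>f$. In particular, each vertex of the
subdivision comes from a single $k$-set. If the face is two-dimensional, then
$\eta=f$ holds for at least three points. If three of them are in $D$, then
$f=0$, and the face is $Q_k(D)$. Otherwise these points are $u,v,z$ for some
$u,v\in D$. Then $f$ is the affine function with $f(u)=f(v)=0$ and $f(z)=1$,
and the points with $\eta<f$ form $K_{uv}$. Such an $f$ gives a two-dimensional
face exactly when $|K_{uv}|$ is $k-1$ or $k-2$, and this face is the
corresponding added tile.

Thus, $Q_k(D)$ and the added tiles form a subdivision of $Q_k(Dz)$. Each edge
of $Q_k(D)$ is an edge of $T$, so subdividing the cell $Q_k(D)$ by $T$ gives a
tiling.
\end{proof}

Conjugating Lemma~\ref{lm:exp} by complementation, we see that $\{z\}+T$ is
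contained in a $(k+1)$-tiling of $Dz$. Adding points one at a time, we obtain

\begin{corollary} \label{cor:extend}
Let $D$ and $R$ be disjoint subsets of a generic set $P^+$, and let $T$ be a
$k$-tiling of $D$. Then $R+T$ is contained in a $(k+|R|)$-tiling of $P^+$. In
particular (the case $|D|=3$), every tile belongs to some tiling.
\end{corollary}

It remains to place the new points so that $\Lambda$ continues to be a lock.
Call a point $z\notin P^\circ$ {\em harmless} if each of $z,\rho(z),\rho^2(z)$
satisfies one of the conditions
\begin{equation} \label{eq:harm}
 \mbox{(a)}\;\; y>0,\;\; g>0,\;\; h>0;\qquad\qquad
 \mbox{(b)}\;\; y<0,\;\; h\ne 0.
\end{equation}
A point satisfying (a) or (b) avoids the lines $y=0$ and $h=0$, and also the
regions $\{y>0,\,g\le 0\}$ and $\{h<0,\,y\ge 0\}$ that occur in the proof of
Lemma~\ref{lm:islock}. So harmless points affect neither flatness nor~(L3),
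whether or not they belong to the vertices. Hence
\begin{numitem} \label{eq:still}
if $Z$ is a finite set of harmless points and $R\subseteq Z$, then $R+\Lambda$
is a lock for any admissible perturbation of the pattern $P^\circ\cup Z$.
\end{numitem}

\begin{proof}[Proof of Theorem A(i)]
By~\eqref{eq:dual}, we may assume that $k\ge 5$ and $n-k\ge 7$. The triangle
$a_0a_1a_2$ is invariant under $\rho$, and its inner points
satisfy~\eqref{eq:harm}(a), as is seen from Table~\ref{tb:points}. So they are
harmless. Take a set $Z$ of $n-12$ such points, a subset $R\subseteq Z$ of size
$k-5$, and an admissible perturbation $P^+$ of $P^\circ\cup Z$.

By Lemma~\ref{lm:istiling} and Corollary~\ref{cor:extend}, some $k$-tiling
$T_1$ of $P^+$ contains $R+T^\ast$. Then it contains $R+\Lambda$, which is a
lock by~\eqref{eq:still}.

Next consider the white tile $\omega:=W((br|r|r);a_0,b_1,a_1)$. Since
$[a_0,b_1,a_1]>0$, its counterclockwise boundary contains the edge
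$X_2\to X_1$. So does the boundary of the black tile $\tau\in\Lambda$, whence
these tiles overlap. By Corollary~\ref{cor:extend}, some $k$-tiling $T_2$ of
$P^+$ contains $R+\{\omega\}$, and therefore it does not contain $R+\Lambda$.
By Theorem~\ref{tm:lock}, $T_1$ and $T_2$ lie in different components of
$\Fscr_k(P^+)$.
\end{proof}

\section{Generalizations} \label{sec:gen}

We finish with two extensions, which give parts (ii) and (iii) of Theorem~A.
\medskip

{\bf A.} {\em Many components.} The same twelve points can serve as labels for
many locks, located in different parts of one tiling. Put
$$
 d_0:=(-8,-1),\qquad d_1:=(9,-8),\qquad d_2:=(-1,9).
$$
These vectors sum to zero, follow counterclockwise, and are cyclically permuted
by the linear part of $\rho$. The linear parts of $(y,g,h)$ take on them the
values $(-1,-41,4)$, $(-8,37,-41)$, $(9,4,37)$, respectively. Hence the points
$(1,1)+td_\nu$, $\nu=0,1,2$, are harmless for all large $t$.

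Let $N:=5m$. Choose $t_1>\cdots>t_N$ so large that all points
$z_\nu^i:=(1,1)+t_id_\nu$ are harmless and $P^\circ$ lies in the interior of
the triangle $z_0^Nz_1^Nz_2^N$. Let $Z$ be the set of these $3N$ points, and
let $P^+$ be an admissible perturbation of $P^\circ\cup Z$. Then
$|P^+|=15m+12$. As before, $P\subset P^+$ denotes the perturbed copy of
$P^\circ$.

For a triple $i=(i_0,i_1,i_2)$ of integers between 0 and $N$, put
$|i|:=i_0+i_1+i_2$, and let $Z(i)$ consist of the points
$z_\nu^1,\ldots,z_\nu^{i_\nu}$ for $\nu=0,1,2$. Define $G$ to be the set of
tiles
$$
\begin{array}{ll}
W\bigl(Z(i);\,z_0^{i_0+1},z_1^{i_1+1},z_2^{i_2+1}\bigr),\quad &
   \mbox{where } |i|=N-1,\\[4pt]
B\bigl(Z(i);\,z_0^{i_0},z_1^{i_1},z_2^{i_2}\bigr), &
   \mbox{where } |i|=N+1 \mbox{ and } i_0,i_1,i_2\ge 1.
\end{array}
$$
All these label triples are counterclockwise, and the tiles are glued as in the
usual subdivision of a triangle into $N^2$ small ones. So the boundary of $G$
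is a simple cycle. Up to a cyclic permutation of the three rays, its edges go
from $Ku$ to $Kv$, where $K=Z(i_0,i_1,0)$, $u=z_0^{i_0+1}$ and
$v=z_1^{i_1+1}$. The points strictly on the right of $uv$ are exactly those of
$K$. By~\eqref{eq:bd} and Lemma~\ref{lm:local}, $G$ is an $N$-tiling of $P^+$.

Let $J$ be the set of triples $j$ of nonnegative multiples of 5 with
$|j|=N-5$. Then $|J|=m(m+1)/2$. For $j\in J$, let $P_j$ consist of $P$ and the
fifteen points $z_\nu^{j_\nu+1},\ldots,z_\nu^{j_\nu+5}$, $\nu=0,1,2$. The above
construction, with 5 in place of $N$, gives a 5-tiling $G_j$ of $P_j$. The sets
$Z(j)+G_j$ are triangular blocks of side 5 in $G$, and different blocks have no
common tile. By Corollary~\ref{cor:extend}, $P_j$ also has a 5-tiling $H_j$
containing $T^\ast$.

For $I\subseteq J$, form $T_I$ from $G$ by replacing the block $Z(j)+G_j$ by
$Z(j)+H_j$ for each $j\in I$. Since $G_j$ and $H_j$ have the same boundary,
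$T_I$ is an $N$-tiling of $P^+$. By~\eqref{eq:still}, each $Z(j)+\Lambda$ is a
lock. It lies in the region of the $j$-th block, and all tiles of $G$ have
their labels in $Z$. Hence $T_I$ contains this lock if and only if $j\in I$. By
Theorem~\ref{tm:lock}, the $2^{|J|}$ tilings $T_I$ lie in pairwise different
components of $\Fscr_N(P^+)$. This proves Theorem~A(ii).
\medskip

{\bf B.} {\em The Baues poset.} Now let $P$ be any generic set. A face of
$\Delta_n^k$ of dimension at least two is given by disjoint sets
$R,D\subseteq P$ such that $|D|\ge 3$ and $0<l<|D|$, where $l:=k-|R|$. Its
vertices are the $k$-sets $X$ with $R\subseteq X\subseteq R\cup D$, and its
image is the polygon $\overline R+Q_l(D)$. We call $(R,D)$ a {\em cell}. As
noted in Section~\ref{sec:elem}, each edge of its polygon comes from a single
edge of this face. So an induced {\em subdivision} is a set of cells whose
polygons cover $Q_k(P)$ and meet in common vertices or edges. A subdivision
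{\em refines} another one if each of its cells is a face of a cell of the
latter. The Baues poset consists of the subdivisions other than
$\{(\es,P)\}$, ordered by refinement. Since the edges of a cell are never
subdivided,
\begin{numitem} \label{eq:indep}
the cells of a subdivision $S$ can be refined independently; in particular, the
tilings refining $S$ are obtained by choosing an arbitrary $l$-tiling of $D$
for each cell $(R,D)$ of $S$.
\end{numitem}

\begin{proof}[Proof of Theorem A(iii)]
Take a generic set $P$ of the smallest size for which $\Fscr_k(P)$ is
disconnected for some $k$. Then $|P|\le 12$, by part~(i). Also $|P|\ge 5$,
since the flip graphs of three and four points are a vertex and an edge,
respectively.

Let $S$ belong to the Baues poset for $P$ and $k$. Each cell $(R,D)$ of $S$ has
$|D|<|P|$. So $\Fscr_l(D)$ is connected, and it is nonempty by
Corollary~\ref{cor:extend}. By~\eqref{eq:indep}, the tilings refining $S$ form
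a nonempty set lying in one component $c(S)$ of $\Fscr_k(P)$. If $S'$ refines
$S$, then $c(S')=c(S)$. Thus, $c$ is constant on each component of the Baues
poset. It takes at least two values, because every tiling is an element of this
poset. Hence the poset is disconnected, whereas a sphere of dimension
$|P|-4\ge 1$ is connected.
\end{proof}

\noindent {\bf Remark 2} ~There is a formally wider notion of flip. A {\em
Baues flip} joins two tilings that refine a subdivision $S$ all of whose proper
refinements are tilings. It is left undecided in~\cite{EGGHS} whether this
gives anything beyond types I--IV. It does not. Indeed, by~\eqref{eq:indep},
such an $S$ has only one cell $(R,D)$ with $|D|\ge 4$. If $|D|\ge 5$, choose
$z\in D$. The proof of Lemma~\ref{lm:exp}, or its complementary version,
subdivides this cell into tiles and a cell of the form $(R,D-z)$ or $(Rz,D-z)$.
This gives a proper refinement of $S$ which is not a tiling. So $|D|=4$, and
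Theorem~A holds for Baues flips as well.

\end{document}
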